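\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wh}{\widehat{\omega}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sampling Measures and Dominating Sets]{Sampling Measures and Dominating Sets for Bergman Spaces with Radial Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A measure $\mu$ on the unit disk is sampling for the weighted Bergman space $A^p_\omega$ if the norm of $L^p(\mu)$ is an equivalent norm on this space. For every radial doubling weight and every $0<p<\infty$, we show that this happens exactly when $\mu$ is a Carleson measure whose lower covering density exceeds $1/p$. This solves a problem of Korhonen and R\"atty\"a. We also characterize the dominating sets for $A^p_\omega$ when $\omega$ is an arbitrary radial weight.
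\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

We write $\D$ for the unit disk, $\T$ for its boundary, and $A$ and $m$ for area and arc length, both normalized to have total mass $1$. The length of an arc $I\subseteq\T$ is $|I|=m(I)$. A weight is a non-negative integrable function $\omega$ on $\D$, and $\omega(E)=\int_E\omega\,dA$. For $0<p<\infty$, the Bergman space $A^p_\omega$ consists of the analytic functions on $\D$ with
\[
\|f\|_{A^p_\omega}^p=\int_\D|f|^p\omega\,dA<\infty .
\]
The weight is radial if $\omega(z)=\omega(|z|)$. In this case we always assume that $\wh(r)=\int_r^1\omega(s)\,ds>0$ for all $r<1$, and the polynomials are dense in $A^p_\omega$. A radial weight is doubling, written $\omega\in\DD$, if there is $\kappa\ge2$ such that
\[
\wh(r)\le\kappa\,\wh\Big(\frac{1+r}{2}\Big),\qquad 0\le r<1 .
\]
By iteration, for each $\e\in(0,1)$ there is then $\kappa_\e\ge\kappa$ with
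\begin{equation}\label{doubling}
\wh(r)\le\kappa_\e\,\wh\big(1-\e(1-r)\big),\qquad 0\le r<1 .
\end{equation}

A positive Borel measure $\mu$ on $\D$ is a \emph{sampling measure} for $A^p_\omega$ if there is $C>0$ such that
\[
C^{-1}\|f\|^p_{A^p_\omega}\le\int_\D|f|^p\,d\mu\le C\|f\|^p_{A^p_\omega},\qquad f\in A^p_\omega .
\]
A measurable set $G\subseteq\D$ is \emph{dominating} for $A^p_\omega$ if $\chi_G\,\omega\,dA$ is a sampling measure.

The sector and the Carleson square over an arc $I$ are
\[
V(I)=\{r\zeta:\ \zeta\in I,\ 0\le r<1\},\qquad S(I)=\{z\in V(I):\ |z|\ge1-|I|\}.
\]
For a radial weight and $|I|\le\frac12$ we have
\begin{equation}\label{square}
|I|\,\wh(1-|I|)\le\omega(S(I))\le2|I|\,\wh(1-|I|),
\end{equation}
and the second inequality holds for all arcs. For $a\in\D$ we set
\[
\psi_a(z)=\frac{a-z}{1-\bar az},\qquad P_a(\xi)=\frac{1-|a|^2}{|1-\bar a\xi|^2},\qquad \rho(a,z)=|\psi_a(z)|,
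\]
and $D_\eta(a)=\{z:\rho(a,z)<\eta\}$. Note that
\begin{equation}\label{disk}
\rho(a,z)<\eta\le\tfrac12\quad\Longrightarrow\quad|z-a|\le4\eta(1-|a|).
\end{equation}

We put $M_p^p(r,f)=\int_\T|f(r\zeta)|^p\,dm(\zeta)$. The facts that we use about these means and the Hardy spaces $H^p$ are classical (see \cite{Duren,Garnett}). In particular, $\log M_p(r,f)$ is a non-decreasing convex function of $\log r$. For a measure $\nu$ on $\D$, let $\|\nu\|_*$ be the best constant in
\[
\int_\D|h|^p\,d\nu\le\|\nu\|_*\|h\|_{H^p}^p,\qquad h\in H^p.
\]
It does not depend on $p$ and, by Carleson's theorem, it is comparable to $\sup_I\nu(S(I))/|I|$.

The letters $c$ and $C$ stand for positive constants whose values may vary from line to line, and $X\asymp Y$ means $cX\le Y\le CX$.

\section{Sampling measures for doubling weights}

Let $\omega\in\DD$. Pel\'aez and R\"atty\"a \cite{PR} proved that the inequality $\int|f|^pd\mu\le C\|f\|^p_{A^p_\omega}$ holds on $A^p_\omega$ if and only if
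\begin{equation}\label{carleson}
\mu(S(I))\le C\omega(S(I))\quad\text{for all arcs }I\subseteq\T .
\end{equation}
For the standard weights $(1-|z|^2)^\alpha$, sampling sequences were described by Seip \cite{Seip93}. Sampling measures were described by Ortega-Cerd\`a \cite{OC}, through a reduction to sequences, and by Luecking \cite{L00}, through weak limits of M\"obius translates. Seip \cite{Seip13} later treated separated sequences for positive continuous weights satisfying a pointwise doubling condition. The preprint \cite{Kesh} studies reverse Carleson inequalities for the weights in $\DD$ which are also reverse doubling.

Korhonen and R\"atty\"a \cite[Section 1]{KR} found a sufficient condition for sampling when $\omega\in\DD$, and posed the problem of characterizing the sampling measures for this class. Theorem \ref{main} solves their problem. One difficulty, which they point out, is the lack of M\"obius invariance. Another is that disks of fixed hyperbolic radius may not see the measure at all. For $\omega(r)=(1-r)^{-1}\log^{-2}\frac{e}{1-r}$ and any fixed $\eta$, the mass $\omega(D_\eta(a))$ is $o\big((1-|a|)\wh(|a|)\big)$ as $|a|\to1$, although $\omega\,dA$ is of course sampling.

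Our density measures the cost of covering most of $\mu$ by very small disks. For $|I|\le\frac12$ and $t>1$ let
\[
S(I,t)=\{z\in S(I):\ \wh(|z|)>\wh(1-|I|)/t\}.
\]
For $0<\delta<\frac12$, a finite set $Z\subset\D$ is a \emph{$\delta$-cover} of $\mu$ in $S(I,t)$ if
\[
\mu\Big(S(I,t)\setminus\bigcup_{w\in Z}D_\delta(w)\Big)\le\delta\,\omega(S(I)).
\]
Taking the infimum over all $\delta$-covers, we define
\[
n_\delta(I,t)=\inf_Z\frac1{|I|}\sum_{w\in Z}(1-|w|),\qquad n_\mu(t)=\lim_{\delta\to0}\ \inf_{|I|\le1/2}n_\delta(I,t).
\]
The limit exists in $[0,\infty]$, since $n_\delta$ increases as $\delta$ decreases. The \emph{lower covering density} of $\mu$ is $\liminf_{t\to\infty}n_\mu(t)/\log t$.

\begin{theorem}\label{main}
Let $\omega\in\DD$ and $0<p<\infty$. For a positive Borel measure $\mu$ on $\D$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\mu$ is a sampling measure for $A^p_\omega$.
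\item[(ii)] $\mu$ satisfies \eqref{carleson} and $\displaystyle\liminf_{t\to\infty}\frac{n_\mu(t)}{\log t}>\frac1p$.
\item[(iii)] $\mu$ satisfies \eqref{carleson} and $\displaystyle\limsup_{t\to\infty}\frac{n_\mu(t)}{\log t}>\frac1p$.
\end{enumerate}
\end{theorem}

The sufficiency rests on Luecking's method of good and bad points \cite{L81}, in the form which Panteris \cite{Pan} gave it for Hardy spaces. A point is bad if the function is much smaller there than an average of its values. In \cite{Pan}, the bad points of a Stolz angle contribute a small multiple of the integral over a wider angle, and this error is absorbed only after all angles have been put together. Here a circle and a much larger circle play the roles of the two angles. We place the threshold between good and bad at the critical size, and Jensen's formula at the good points then produces the exact constant $1/p$.

We need three lemmas. The first describes a function near a good point. The harmonic majorant in its proof is a known device from interpolation in the Nevanlinna class \cite{HMNT}.

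\begin{lemma}\label{local}
Let $M\ge1$, $a\in\D$, and let $F\in H^\infty$, $F\not\equiv0$, have zero sequence $Z(F)$ and satisfy
\[
\int_\T|F|^pP_a\,dm\le M|F(a)|^p .
\]
\begin{enumerate}
\item[(a)] We have $\sum_{w\in Z(F)}\log\frac1{\rho(a,w)}\le\frac1p\log(1+M)$.
\item[(b)] Let $\|\nu\|_*\le M$ and $\nu(\D)\ge(1-|a|)/M$. Suppose that $\nu$-almost every $z$ satisfies $|1-\bar az|\le M(1-|a|)$ and $\rho(z,w)\ge1/M$ for all $w\in Z(F)$. Then
\[
\int_\D|F|^p\,d\nu\ge c\,(1-|a|)|F(a)|^p,
\]
where $c>0$ depends only on $p$ and $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $F$ by $F\circ\psi_a/F(a)$, and $\nu$ by the image of $\nu/(1-|a|)$ under $\psi_a$. The map $h\mapsto(h\circ\psi_a)\sqrt{1-|a|^2}/(1-\bar az)$ is an isometry of $H^2$, so the new measure satisfies $\|\nu\|_*\le M^3$ and $\nu(\D)\ge1/M$. Now $a=0$ and $F(0)=1$.

By the canonical factorization,
\[
\log\frac1{|F(z)|}=\sum_{w\in Z(F)}\log\frac1{\rho(z,w)}+\int_\T P_z\,d\tau-\int_\T P_z\log^+|F|\,dm
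\]
with a positive measure $\tau$. At $z=0$ this gives
\[
\sum_{w\in Z(F)}\log\frac1{|w|}+\tau(\T)\le\frac1p\int_\T\log(1+|F|^p)\,dm\le\frac1p\log(1+M),
\]
which proves (a). It also shows that
\[
h(z)=1+\int_\T\frac{\xi+z}{\xi-z}\,d\tau(\xi)+\sum_{w\in Z(F)}(1-|w|^2)\frac{1+\bar wz}{1-\bar wz}
\]
is analytic, with $\re h>0$ and $h(0)\le C(p,M)$. If $\rho(z,w)\ge1/M$, then
\[
\log\frac1{\rho(z,w)}\le M(1-\rho(z,w)^2)\le M(1-|w|^2)\re\frac{1+\bar wz}{1-\bar wz}.
\]
Hence $|F|\ge e^{-M|h|}$ holds $\nu$-almost everywhere. Since $|h|^{1/2}\le\sqrt2\re h^{1/2}$,
\[
\int_\D|h|^{1/2}d\nu\le M^3\|h^{1/4}\|_{H^2}^2\le\sqrt2M^3h(0)^{1/2}.
\]
By Chebyshev's inequality, $|h|\le C(p,M)$ on a set of $\nu$-measure at least $1/(2M)$, and (b) follows.
\end{proof}

\begin{lemma}\label{tail}
Assume \eqref{carleson}. Let $0\le r<1$ and $\frac12<s\le1$. Restrict $\mu$ to $\{r\le|z|\le2s-1\}$, and let $\nu$ be the image of this restriction under $z\mapsto z/s$. Then $\|\nu\|_*\le C\wh(r)$, with $C$ independent of $r$ and $s$.
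\end{lemma}

\begin{proof}
By \eqref{square} and \eqref{carleson}, $\mu(S(I)\cap\{|z|\ge r\})\le C|I|\wh(r)$ when $|I|\le1-r$. For longer arcs the same follows by covering $I$ with arcs of length $1-r$. If $|z|\le2s-1$ and $z/s\in S(I)$, then $1-|z|\le2(s-|z|)\le2|I|$. So $z$ lies in the square over the concentric arc of length $\min\{1,2|I|\}$, and Carleson's theorem applies.
\end{proof}

Given $T>\kappa$, we set $r_0=\frac12$ and choose $r_n$ so that $\wh(r_n)=T^{-n}\wh(r_0)$. The doubling condition gives
\begin{equation}\label{radii}
1-r_{n+1}<\tfrac12(1-r_n).
\end{equation}
Since $M_p(r,f)$ is non-decreasing, we have, as in \cite{Seip13},
\begin{equation}\label{norm}
\|f\|_{A^p_\omega}^p\asymp\sum_{n=0}^\infty u_n,\qquad\text{where } u_n=\wh(r_n)M_p^p(r_n,f),
\end{equation}
with constants depending only on $\omega$ and $T$.

The third lemma is responsible for the strict inequality in (ii). Its proof uses Widman's hole-filling trick \cite{Widman}.

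\begin{lemma}\label{hole}
If $\mu$ is a sampling measure for $A^p_\omega$, there are $\sigma,C>0$ such that
\[
\wh(r)M_p^p(r,f)\le C\int_{|z|<R}|f|^p\,d\mu+C\Big(\frac{\wh(R)}{\wh(r)}\Big)^\sigma\|f\|^p_{A^p_\omega}
\]
for all $f\in A^p_\omega$ and all $r,R\in[\frac12,1)$.
\end{lemma}

\begin{proof}
Take $T=2\kappa$, and write $U_n=u_0+\dots+u_n$ and $X=\int_{|z|<R}|f|^pd\mu$. Fix $n$ with $r_n\le R$ and let $g(z)=f(r_{n+1}z)$. For $j\le n$, \eqref{radii} gives $r_{n+1}r_{j+1}\ge2r_{j+1}-1>r_j$. Applying \eqref{norm}, the sampling inequality and Lemma \ref{tail} (with $s=1$) to $g$, we obtain
\begin{equation}\label{hole1}
U_n\le C\int_\D|g|^pd\mu\le Cu_{n+1}+CX+C\int_{|z|<r_n}|f-g|^pd\mu .
\end{equation}

Let $j\le n$ and $\zeta\in\T$. Then
\[
|(f-g)(r_{j+1}\zeta)|\le(1-r_{n+1})\sup_{0\le y\le r_{j+1}}|f'(y\zeta)| .
\]
We estimate $f'(y\zeta)$ by Cauchy's inequality on the disk with center $y\zeta$ and radius $(r_{j+2}-y)/2$. These disks lie in a Stolz angle of $r_{j+2}\D$ with vertex $r_{j+2}\zeta$ and fixed aperture. The non-tangential maximal theorem and \eqref{radii} therefore give
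\[
M_p(r_{j+1},f-g)\le C\frac{1-r_{n+1}}{r_{j+2}-r_{j+1}}M_p(r_{j+2},f)\le C2^{j-n}M_p(r_{j+2},f).
\]
With $r_{-1}=0$, Lemma \ref{tail} for $s=r_{j+1}$ yields
\[
\int_{r_{j-1}\le|z|<r_j}|f-g|^pd\mu\le C2^{p(j-n)}u_{j+2}.
\]
Thus \eqref{hole1} becomes $U_n\le C_0X+C_0\sum_{j=0}^{n+2}2^{p(j-n)}u_j$.

Fix an integer $k\ge 1$ with $C_02^{-pk}\le\frac12$, and let $n=i+k$, $i\ge 0$. The terms with $j\le i$ contribute at most $U_i/2$, and $U_i\le U_n$. Hence $U_i\le2C_0X+C'(U_{i+k+2}-U_i)$. With $\vartheta=C'/(1+C')<1$ we get
\begin{equation}\label{hole2}
U_i\le CX+\vartheta U_{i+k+2}\qquad\text{whenever }r_{i+k+2}\le R .
\end{equation}
Now let $i\ge0$ be minimal with $r_i\ge r$, and let $l\ge0$ be minimal with $r_{i+(l+1)(k+2)}>R$. Using \eqref{hole2} $l$ times,
\[
\wh(r)M_p^p(r,f)\le TU_i\le CX+C\vartheta^l\|f\|^p_{A^p_\omega}.
\]
Since $\wh(R)/\wh(r)\ge T^{-1-(l+1)(k+2)}$, the lemma holds with $\sigma$ defined by $T^{-\sigma(k+2)}=\vartheta$.
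\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(ii)\Rightarrow(iii)$ is trivial.

\medskip
$(iii)\Rightarrow(i)$ Fix $d$ with $1/p<d<\limsup_{t\to\infty} n_\mu(t)/\log t$. An absolute constant $C_1$ will appear in \eqref{fewzeros}. We first choose a small $\e\in(0,\frac18)$ with $(1+C_1\e)/p<d$. Next we choose $t$ such that, with $T=2\kappa_\e^2t$,
\begin{equation}\label{choice}
\frac{1+C_1\e}{p}\log(1+2T)<d\log t<n_\mu(t).
\end{equation}
Finally we choose $\delta<\e$ such that $n_\delta(I,t)>d\log t$ for all $|I|\le\frac12$. We use the radii $r_n$ which belong to this $T$.

Let $f\in A^p_\omega$, $f\not\equiv0$. Fix $n$, and write $r=r_n$, $s=r_{n+1}$ and $F(z)=f(sz)$. We call $\zeta\in\T$ \emph{good} if the point $a=r\zeta/s$ satisfies
\[
\int_\T|F|^pP_a\,dm\le2T|F(a)|^p,
\]
and \emph{bad} otherwise. Since $F(a)=f(r\zeta)$, Fubini's theorem gives
\begin{equation}\label{bad}
\wh(r)\int_{\rm bad}|f(r\zeta)|^pdm(\zeta)\le\frac{\wh(r)}{2T}M_p^p(s,f)=\frac12u_{n+1}.
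\end{equation}

Fix a good $\zeta$. We look for a square near $\zeta$ in which $f$ has few zeros. Let $\ell=\e(1-r)$, and let $I_\xi$ be the arc of length $\ell$ centered at $\xi\in\T$. Let $R$ be the least radius with $\wh(R)=\wh(1-\ell)/t$, so that $S(I_\xi,t)=S(I_\xi)\cap\{|z|<R\}$. Two applications of \eqref{doubling} give $\wh(1-\e(1-R))\ge\wh(r)/(\kappa_\e^2t)>\wh(s)$. Hence
\begin{equation}\label{room}
1-s<\e(1-R)<\e\ell,\qquad \tfrac12(1-r)\le1-|a|\le1-r .
\end{equation}
Let $Z_\xi$ be the finite set of zeros $w$ of $f$ for which $D_\delta(w)$ meets $S(I_\xi,t)$. From here to \eqref{fewzeros}, all constants are absolute. By \eqref{disk} and \eqref{room}, each $w\in Z_\xi$ satisfies $1-|w|\ge\frac12(1-R)\ge(1-s)/(2\e)$. So $w'=w/s$ is a zero of $F$ in $\D$, and
\[
1-|w'|\ge(1-2\e)(1-|w|),\qquad|w'-\xi|\le C\ell\le C\e(1-|a|).
\]
It follows that
\[
\log\frac1{\rho(a,w')}\ge\frac{(1-|a|^2)(1-|w'|^2)}{2|1-\bar aw'|^2}\ge(1-C\e)(1-|w|)P_a(\xi).
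\]
Also by \eqref{disk}, $w/|w|$ is within distance $C\e\ell$ of $I_\xi$. Thus, for fixed $w$, the set $\{\xi:w\in Z_\xi\}$ has measure at most $(1+C\e)\ell$. Lemma \ref{local}(a) now gives
\[
\int_\T\Big(\frac1\ell\sum_{w\in Z_\xi}(1-|w|)\Big)P_a(\xi)\,dm(\xi)\le\frac{1+C\e}p\log(1+2T).
\]
The arc $\{\xi:|\xi-\zeta|\le(1-r)/\e\}$ has measure at least $1-C\e$ with respect to $P_a\,dm$. It therefore contains a point $\xi$ with
\begin{equation}\label{fewzeros}
\frac1\ell\sum_{w\in Z_\xi}(1-|w|)\le\frac{1+C_1\e}p\log(1+2T).
\end{equation}

By \eqref{choice} and the choice of $\delta$, this $Z_\xi$ is not a $\delta$-cover. So the set $E=S(I_\xi,t)\setminus\bigcup_{w\in Z_\xi}D_\delta(w)$ satisfies
\[
\mu(E)>\delta\,\omega(S(I_\xi))\ge\delta\e\kappa_\e^{-1}(1-r)\wh(r).
\]
If $z\in E$ and $w\in s\D$ is any zero of $f$, the Schwarz--Pick lemma gives $\rho(z/s,w/s)\ge\rho(z,w)\ge\delta$. By \eqref{room}, $E$ is contained in $\{r\le|z|\le2s-1\}$. It is also contained in
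\[
Q_n(\zeta)=\{z:\ r_n\le|z|<r_{n+1},\ |z-\zeta|\le 2(1-r_n)/\e\}.
\]
Let $\nu$ be the image of $\chi_E\,\mu/\wh(r)$ under $z\mapsto z/s$. These facts and Lemma \ref{tail} show that Lemma \ref{local}(b) applies, with $M$ independent of $f$, $n$ and $\zeta$. We conclude that
\[
\wh(r_n)|f(r_n\zeta)|^p\le\frac C{1-r_n}\int_{Q_n(\zeta)}|f|^pd\mu
\]
for every good $\zeta$. Integrating over the good points and adding \eqref{bad}, we get
\[
u_n\le\frac12u_{n+1}+C\int_{r_n\le|z|<r_{n+1}}|f|^pd\mu .
\]
Sum over $n$. Since $\sum u_n<\infty$, the terms $\frac12u_{n+1}$ can be absorbed, and \eqref{norm} gives $\|f\|^p_{A^p_\omega}\le C\int|f|^pd\mu$. The opposite inequality follows from \eqref{carleson}.

\medskip
$(i)\Rightarrow(ii)$ Condition \eqref{carleson} holds by \cite{PR}. Let $\sigma$ be as in Lemma \ref{hole}, let $t>1$, and let $\delta$ be so small that $\delta+\delta^p\le t^{-1-\sigma}$. Let $|I|\le\frac12$, and let $Z$ be a $\delta$-cover of $\mu$ in $S(I,t)$. Write $v=\wh(1-|I|)$, and let $R$ be the least radius with $\wh(R)=v/t$. Our test function is a product $f=Bk\phi$ of three functions bounded by $1$.

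The first factor $B$ is the Blaschke product with zero set $Z$. The second is $k(z)=\big(|I|/(1-\bar az)\big)^\beta$, where $|a|=1-|I|$, $a/|a|$ is the center of $I$, and $2^{p\beta-1}>\kappa$. We have $|k|\ge c$ on $S(I)$ and $M_p^p(r,k)\le C|I|^{p\beta}(|I|+1-r)^{1-p\beta}$. Since $\wh(r)\le\kappa^jv$ for $1-r\le2^j|I|$, it follows that
\[
\|k\|^p_{H^p}\le C|I|,\qquad\int_\D|k|^pd\mu\le C\|k\|^p_{A^p_\omega}\le C|I|v .
\]
For the third factor let $h(z)=\int_{\T\setminus I}P_z\,dm$. If $z\notin S(I)$, then $\T\setminus I$ contains an arc of length $(1-|z|)/2$ within distance $C(1-|z|)$ of $z$. So $h\ge c_0$ outside $S(I)$, with an absolute $c_0>0$. We let $\phi$ be an outer function with $|\phi|^p=t^{-(1+\sigma)h/c_0}$.

In the disk $|z|<R$ we have $|B\phi|^p\le t^{-1-\sigma}$, except on a set of $\mu$-measure at most $\delta\omega(S(I))$. Hence
\[
\int_{|z|<R}|f|^pd\mu\le Ct^{-1-\sigma}|I|v .
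\]
By Lemma \ref{tail}, the integral over $|z|\ge R$ is at most $Ct^{-1}|I|v$. So the sampling inequality gives $\|f\|^p_{A^p_\omega}\le Ct^{-1}|I|v$. Let $\e\in(0,1)$ and $r=1-\e|I|$. Then $\wh(r)\ge v/\kappa_\e$, and Lemma \ref{hole} yields
\begin{equation}\label{upper}
M_p^p(r,f)\le C_\e\,t^{-1-\sigma}|I| .
\end{equation}

In the other direction, Jensen's formula gives
\[
\int_\T\log\frac1{|B(r\zeta)|}\,dm(\zeta)=\sum_{w\in Z}\log\frac1{\max\{r,|w|\}}\le\frac1{1-\e}\sum_{w\in Z}(1-|w|).
\]
Moreover $h(r\zeta)\le C\sqrt\e$ if $\zeta\in I$ is at distance at least $\sqrt\e|I|$ from the endpoints of $I$, so $\int_Ih(r\zeta)\,dm(\zeta)\le C\sqrt\e|I|$. By the concavity of the logarithm,
\begin{align*}
\log\frac{M_p^p(r,f)}{|I|}&\ge\frac1{|I|}\int_I\log|f(r\zeta)|^p\,dm(\zeta)\\
&\ge-C-C\sqrt\e\log t-\frac p{(1-\e)|I|}\sum_{w\in Z}(1-|w|),
\end{align*}
with $C$ independent of $\e$. We compare this with \eqref{upper} and take the infimum over $Z$ and $I$. The result is
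\[
p\,n_\mu(t)\ge(1-\e)(1+\sigma-C\sqrt\e)\log t-C_\e .
\]
Letting $t\to\infty$ and then $\e\to0$, we find $\liminf n_\mu(t)/\log t\ge(1+\sigma)/p$.
\end{proof}

\begin{remark}
Let $\Lambda$ be a $\rho$-separated sequence, and let $\mu$ place the mass $(1-|\lambda|)\wh(|\lambda|)$ at each $\lambda\in\Lambda$. For small $\delta$, a disk $D_\delta(w)$ contains at most one point of $\Lambda$. The points of $S(I,t)$ missed by a $\delta$-cover satisfy $\sum(1-|\lambda|)\le2\delta t|I|$. Together with \eqref{disk}, this shows that
\[
n_\mu(t)=\inf_{|I|\le1/2}\frac1{|I|}\sum_{\lambda\in\Lambda\cap S(I,t)}(1-|\lambda|).
\]
In this special case Theorem \ref{main} is a version, with squares, of the sampling theorems of \cite{Seip93,Seip13}, valid for all $\omega\in\DD$ and all $p$.
\end{remark}

\section{Dominating sets for doubling weights}

For the standard weights, dominating sets were characterized in \cite{L81}. Korhonen and R\"atty\"a \cite[Theorem 9]{KR} showed that condition \eqref{KRcond} below is necessary for all weights, radial or not, which are doubling on Carleson squares. They left its sufficiency undecided. (Their squares have a different ratio of sides, which by doubling is immaterial.) We show that the condition is sufficient for radial weights, but not in general.

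\begin{theorem}\label{domdoubling}
Let $\omega\in\DD$ and $0<p<\infty$. For a measurable set $G\subseteq\D$, the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is dominating for $A^p_\omega$.
\item[(ii)] There is $\gamma>0$ such that
\begin{equation}\label{KRcond}
\omega(G\cap S(I))\ge\gamma\,\omega(S(I))\quad\text{for all arcs }I .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Only $(ii)\Rightarrow(i)$ is new. The measure $d\mu=\chi_G\,\omega\,dA$ satisfies \eqref{carleson}. Let $|I|\le\frac12$, $t\ge8/\gamma$ and $\delta\le\gamma/4$, and let $Z$ be a $\delta$-cover of $\mu$ in $S(I,t)$. Since $\omega(S(I)\setminus S(I,t))\le\frac2t\omega(S(I))$, we have
\[
\sum_{w\in Z}\omega(D_\delta(w)\cap S(I))\ge\frac\gamma2\,\omega(S(I))\ge\frac\gamma2|I|\,\wh(1-|I|).
\]
By \eqref{disk}, $D_\delta(w)\cap S(I)$ lies in a sector of opening $C\delta(1-|w|)$. So its mass is at most $C\delta(1-|w|)\wh(1-|I|)$. Hence $n_\delta(I,t)\ge c\gamma/\delta$ and $n_\mu(t)=\infty$. Theorem \ref{main} completes the proof.
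\end{proof}

\begin{remark}
For non-radial weights which are doubling on Carleson squares, \eqref{KRcond} is not sufficient. Fix an integer $b\ge2$. For every $k\ge1$, take $b^k$ equally spaced points $\lambda$ on the circle $|z|=1-b^{-k}$. Let $\Delta_\lambda$ be the Euclidean disk with center $\lambda$ and radius $(1-|\lambda|)^2/10$, and set
\[
G=\bigcup_\lambda\Delta_\lambda,\qquad\omega=1+\sum_\lambda\frac{(1-|\lambda|)^2}{A(\Delta_\lambda)}\chi_{\Delta_\lambda}.
\]
The disks of level $k$ can meet $S(I)$ only if $b^{-k}\le2|I|$, and then at most $Cb^k|I|$ of them do. If $b^{-k}\le|I|/4$, at least $cb^k|I|$ of them lie inside $S(I)$. Thus $\omega(S(I))\asymp\omega(G\cap S(I))\asymp|I|^2$, so $\omega$ is doubling on squares and \eqref{KRcond} holds.

If $G$ were dominating for $A^p_\omega$, then $d\mu=\chi_G\,\omega\,dA$ would be sampling for the Bergman space with weight $1$. For this weight, fixed $t$ and $\delta$, and short enough $I$, the centers of the disks which meet $S(I,t)$ form a $\delta$-cover. So $n_\mu(t)\le C(1+\log t/\log b)$ with $C$ absolute. For large $b$ this contradicts Theorem \ref{main}. We do not obtain a characterization for non-radial weights.
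\end{remark}

\section{Dominating sets for arbitrary radial weights}

We now remove the doubling condition. In other settings, dominating sets have been characterized by means of a geometry known in advance. Examples are the Kobayashi balls of Green and Wagner \cite{GW}, who also obtain a test on reproducing kernels, and the Euclidean geometry of the weighted Fock spaces in \cite{Chen}. For a general radial weight we read the geometry from the moments. For $x\ge0$ let
\[
\Omega(x)=\int_\D|z|^x\omega\,dA,\qquad d\mu_x=\frac{|z|^x\omega\,dA}{\Omega(x)}.
\]
Each $\mu_x$ is a rotation invariant probability measure, and $\mu_x(\{|z|\le r\})\to0$ as $x\to\infty$ for every $r<1$. The Cauchy--Schwarz inequality gives
\[
\mu_x(\{|z|>r\})^2\le\mu_0(\{|z|>r\})\frac{\Omega(0)\Omega(2x)}{\Omega(x)^2},
\]
so the last quotient tends to $\infty$ with $x$. As $\log\Omega$ is strictly convex, for all large $x$ there is a unique $N(x)\in(0,x)$ with
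\begin{equation}\label{defN}
\Omega(x-N(x))\,\Omega(x+N(x))=2\,\Omega(x)^2 .
\end{equation}
We have $N(x)\to\infty$, because $\Omega(x+y)/\Omega(x)\to1$ for fixed $y$. For the standard weights, $N(x)\asymp x$. The reproducing kernel of $A^2_\omega$ is $K_a(z)=\sum_{k\ge0}(\bar az)^k/\Omega(2k)$.

\begin{theorem}\label{domall}
Let $\omega$ be any radial weight and $0<p<\infty$. For a measurable set $G\subseteq\D$, the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is dominating for $A^p_\omega$.
\item[(ii)] There are $L,\gamma,x_0>0$ such that $\mu_x(G\cap V(I))\ge\gamma|I|$ for all $x\ge x_0$ and all arcs with $|I|\ge L/N(x)$.
\item[(iii)] There is $c>0$ such that $\int_G|K_a|^2\omega\,dA\ge c\|K_a\|^2_{A^2_\omega}$ for all $a\in\D$.
\end{enumerate}
In particular, the dominating sets do not depend on $p$.
\end{theorem}

Two lemmas come first. Approximation of a convex function by a sparse family of supporting lines, as in the next one, is a familiar idea; compare \cite{AD}.

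\begin{lemma}\label{lines}
Let $\Phi$ be convex on $\mathbb R$. There are finitely many supporting lines $\alpha_j$ of $\Phi$, at points $v_j\in[-1,0]$, such that the functions $g_j=\Phi-\alpha_j\ge0$ satisfy
\[
\min_jg_j<1\ \text{ on }[-1,0],\qquad\sum_je^{-g_j/2}\le12\ \text{ on }\mathbb R .
\]
\end{lemma}

\begin{proof}
Choose a supporting line $\alpha_v$ at each $v\in[-1,0]$. The open intervals $\{\Phi-\alpha_v<1\}$ cover $[-1,0]$, and a minimal finite subcover splits into two families of disjoint intervals. Enumerate one family so that $v_1<v_2<\cdots$. The affine function $g_j-g_{j+1}$ is at most $-1$ at $v_j$ and at least $1$ at $v_{j+1}$. So $g_{j+1}\ge g_j+1$ on $(-\infty,v_j]$, and $g_j\ge g_{j+1}+1$ on $[v_{j+1},\infty)$. At any point, the family therefore contributes at most $2\sum_{k\ge0}e^{-k/2}<6$ to the sum.
\end{proof}

\begin{lemma}\label{test}
Given $c_1,C_1,\tau>0$, there are $L,\gamma>0$ with the following property. Let $x\ge0$, $N\ge L$ and $\zeta\in\T$, and let $W\ge0$ be a radial function with
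\[
\int_\D W^{1+\tau}d\mu_x\le C_1,\qquad\int_G\frac{W(z)}{(1+N|\arg(z\bar\zeta)|)^2}\,d\mu_x(z)\ge\frac{c_1}N .
\]
Then the arc $I$ of length $L/N$ centered at $\zeta$ satisfies $\mu_x(G\cap V(I))\ge\gamma|I|$.
\end{lemma}

\begin{proof}
By rotation invariance, the part of the second integral outside $V(I)$ is at most $C/(LN)$. This is less than $c_1/(2N)$ for large $L$. H\"older's inequality on $G\cap V(I)$ then gives
\[
\frac{c_1}{2L}|I|\le(C_1|I|)^{\frac1{1+\tau}}\mu_x(G\cap V(I))^{\frac\tau{1+\tau}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{domall}]
$(ii)\Rightarrow(i)$ Increase $x_0$ so that $N(x)\ge L$ and $\mu_x(\{|z|<e^{-1}\})\le\gamma/4$ for $x\ge x_0$. It is enough to consider polynomials $f\not\equiv0$. Since $M_p(r,f)$ is non-decreasing, there is $c_0>0$, depending only on $\omega$, with
\begin{equation}\label{outer}
\int_{|z|\ge1/e}|f|^p\omega\,dA\ge e\,c_0\|f\|^p_{A^p_\omega}.
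\end{equation}
In particular, we may replace $f$ by $z^kf$, with a fixed integer $k\ge x_0/p$. Then every supporting line of the convex function $\Phi(u)=\log M_p^p(e^u,f)$, $u\in\mathbb R$, has slope at least $x_0$.

Take the lines $\alpha_j$ of Lemma \ref{lines}, let $x_j$ be their slopes, and put $q_j=\int_\D e^{\alpha_j(\log|z|)}\omega\,dA$. The lemma and \eqref{outer} give
\[
\sum_jq_j\ge c_0\|f\|^p_{A^p_\omega},\qquad\sum_jq_j\int_\D e^{g_j(\log|z|)/2}d\mu_{x_j}\le12\|f\|^p_{A^p_\omega}.
\]
Let $H=24/c_0$, and call $j$ \emph{good} if the last integral is at most $H$. Then $\sum_{\rm good}q_j\ge\frac12c_0\|f\|^p_{A^p_\omega}$. Fix $\beta\ge1$ with $He^{-\beta/2}\le\gamma/4$, and set
\[
J_j=\{u\in[-2,1]:\ g_j(u)\le\beta\},\qquad G_j=\{z\in G:\ \log|z|\in\operatorname{int}J_j\}.
\]
By Lemma \ref{lines}, no point belongs to more than $12e^{\beta/2}$ of the sets $G_j$. So it suffices to prove that
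\begin{equation}\label{claim}
\int_{G_j}|f|^p\omega\,dA\ge c\,q_j\qquad\text{for every good }j,
\end{equation}
with $c$ independent of $f$ and $j$.

Fix a good $j$ and drop it from $\alpha_j,g_j,v_j,x_j,J_j$. Let $N=N(x)$, and let $h\in(0,3]$ be the length of the interval $J$. We first show that $L/N\le Ch$. This is clear if $h\ge1$. If $h<1$, then $g=\beta$ at both ends of $J$, and convexity gives $g(u)\ge|u-v|/h-1$ on $\mathbb R$. Thus $\int\exp\big(|\log|z|-v|/(2h)\big)d\mu_x\le2H$. Either $2hN>1$, or else \eqref{defN} and Jensen's inequality give
\[
2=\int_\D|z|^Nd\mu_x\int_\D|z|^{-N}d\mu_x\le\Big(\int_\D e^{N|\log|z|-v|}d\mu_x\Big)^2\le(2H)^{4hN}.
\]
In both cases $hN\ge c$, as required. So $\ell=\max\{L/N,h/3\}\le1$ is comparable to $h$. Let $I_\theta$ be the arc of length $\ell$ centered at $e^{i\theta}$. The choices of $x_0$ and $\beta$ give $\mu_x(\{\log|z|\notin J\})\le\gamma/2$. Hence, by (ii) and rotation invariance,
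\begin{equation}\label{mass}
\mu_x(G_j\cap V(I_\theta))\ge\gamma\ell/2 .
\end{equation}

Extend $\alpha$ to a complex affine function. Let $u_0$ be the midpoint of $J$, and define
\[
F(w)=f(e^w)e^{-\alpha(w)/p},\qquad F_\theta(z)=F\Big(u_0+i\theta+\frac{2h}\pi\arctan z\Big).
\]
The function $|F|^p$ is $2\pi i$-periodic, and its mean on the line $\re w=u$ is $e^{g(u)}$. Since $\arctan$ maps $\D$ onto the strip $|\re w|<\pi/4$, we have $F_\theta\in H^\infty$ and
\[
\int_0^{2\pi}|F_\theta(0)|^p\frac{d\theta}{2\pi}\ge1,\qquad\int_0^{2\pi}\|F_\theta\|^p_{H^p}\frac{d\theta}{2\pi}\le e^\beta .
\]
Call $\theta$ \emph{good} if $\|F_\theta\|_{H^p}^p\le2e^\beta|F_\theta(0)|^p$. The bad $\theta$ contribute at most $\frac12$ to the first integral, so the good ones contribute at least $\frac12$.

Fix a good $\theta$. Let $\nu$ be the image of $\ell^{-1}\chi_{G_j\cap V(I_\theta)}\,\mu_x$ under
\[
z\mapsto\tan\Big(\frac\pi{2h}(\log z-u_0-i\theta)\Big),\qquad|\arg z-\theta|<\pi\ell .
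\]
As $\ell\asymp h$, the argument of the tangent stays in a fixed rectangle in the strip $|\re w|\le\pi/4$, and the tangent is bi-Lipschitz there. So the preimage of any set $E\subseteq\D$ lies in a sector of opening $Ch\operatorname{diam}E$, and $\nu(E)\le C\operatorname{diam}E$. In particular $\|\nu\|_*\le C$. Also, by \eqref{disk} and Lemma \ref{local}(a), for $\eta\le\frac12$,
\[
\nu\Big(\bigcup_{w\in Z(F_\theta)}D_\eta(w)\Big)\le C\eta\sum_{w\in Z(F_\theta)}(1-|w|)\le C\eta .
\]
For a small fixed $\eta$, \eqref{mass} shows that $\nu$ has mass at least $\gamma/4$ outside these disks. Lemma \ref{local}(b), applied to this part of $\nu$ with $a=0$, gives
\[
\frac1\ell\int_{G_j\cap V(I_\theta)}|F(\log z)|^pd\mu_x(z)\ge c|F_\theta(0)|^p .
\]
Integration over the good $\theta$ yields $\int_{G_j}|F(\log z)|^pd\mu_x\ge c$. This is \eqref{claim}, because $|F(\log z)|^pd\mu_x=q_j^{-1}|f|^p\omega\,dA$.

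\medskip
$(ii)\Rightarrow(iii)$ follows from the previous implication with $p=2$.

\medskip
For the remaining two implications we verify the hypotheses of Lemma \ref{test} with $N=N(x)$, for all large $x$ and all $\zeta\in\T$, and with $c_1,C_1,\tau$ independent of $x$ and $\zeta$. This gives (ii) for arcs of length $L/N$. It follows for longer arcs, with $\gamma/2$, by packing. Put
\[
s=\Big(\frac{\Omega(x+N)}{\Omega(x-N)}\Big)^{\frac1{2N}}<1,\qquad a=s\zeta,\qquad X=\frac{|z|}s,\qquad\theta=\arg(z\bar\zeta)\in(-\pi,\pi].
\]
By \eqref{defN}, $\int X^{N}d\mu_x=\int X^{-N}d\mu_x=\sqrt2$. We also recall that summation by parts gives
\begin{equation}\label{abel}
\Big|\sum_jy_je^{ij\theta}\Big|\le\frac{Ck}{1+k|\theta|}\max_jy_j
\end{equation}
for every non-negative unimodal sequence of at most $k$ consecutive terms.

\medskip
$(i)\Rightarrow(ii)$ Fix an integer $q\ge2/p$, and let
\[
k=\Big\lfloor\frac N{2pq}\Big\rfloor\asymp N,\qquad D(z)=\frac1k\sum_{j=0}^{k-1}\Big(\frac za\Big)^j,\qquad f(z)=z^{\lceil x/p\rceil}D(z)^q .
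\]
The function $W=\max\{X,1/X\}^{N/2}$ satisfies $\int W^2d\mu_x\le3$. By \eqref{abel},
\[
|f(z)|^p\le C|z|^xW(z)(1+N|\theta|)^{-2}.
\]
For large $x$, the radial set $\{W^2\le6,\ |z|\ge\frac12\}$ has $\mu_x$-measure at least $\frac14$. At its points with $|\theta|\le1/k$ we have $\re D\ge\frac16\cos1$. Hence $\|f\|^p_{A^p_\omega}\ge c\,\Omega(x)/N$. Applying (i) to $f$ gives the hypotheses of Lemma \ref{test}, with $\tau=1$.

\medskip
$(iii)\Rightarrow(ii)$ The function $\Psi(y)=\log\int X^yd\mu_x$, $y\ge-x$, is convex. It satisfies $\Psi(0)=0$ and $\Psi(\pm N)=b$, where $b=\frac12\log2$. Therefore
\begin{equation}\label{Psi}
\Psi\le b\ \text{ on }[-N,N],\qquad\Psi(y)\ge b|y|/N-2b\ \text{ for all }y\ge-x .
\end{equation}
For $k\ge0$ put $b_k=e^{-\Psi(2k-x)}\le2$ and $e_k=b_kX^{k-x/2}e^{ik\theta}$. The $e_k$ are orthogonal in $L^2(\mu_x)$, with squared norms $b_k$. The measure $|K_a|^2\omega\,dA$ is a constant multiple of $|\sum_ke_k|^2d\mu_x$. By \eqref{Psi}, $\sum b_k\ge cN$ and $\sum b_k^{1/2}\le CN$. So (iii) gives
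\[
\int_G\Big|\sum_ke_k\Big|^2d\mu_x\ge c_2N
\]
with $c_2>0$ independent of $x$ and $\zeta$.

For $H\ge1$, the set $Y=\{\Psi\le H\}$ is an interval of length at most $CHN$ containing $0$. Let $\mathcal K=\{k\ge0:(1+\tau)(2k-x)\in Y\}$. Separating the indices with $2k-x\notin Y$ from the others, we find
\[
\sum_{k\notin\mathcal K}b_k\le Ce^{-H/2}N+C\tau HN+4 .
\]
Fix $H$ large and then $\tau$ small, so that this is at most $c_2N/4$ for all large $x$. The triangle inequality gives $\int_G|\sum_{k\in\mathcal K}e_k|^2d\mu_x\ge c_2N/4$.

Let $k_1,k_2$ be the ends of $\mathcal K$, and let $W=X^{2k_1-x}+X^{2k_2-x}$. Then $\int W^{1+\tau}d\mu_x\le2^{1+\tau}e^H$, and $|e_k|^2\le4W$ for $k\in\mathcal K$. For each $z\ne0$, the sequence $|e_k(z)|$ is logarithmically concave and hence unimodal. By \eqref{abel},
\[
\Big|\sum_{k\in\mathcal K}e_k\Big|^2\le\frac{CN^2W}{(1+N|\theta|)^2},
\]
and the hypotheses of Lemma \ref{test} follow.
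\end{proof}

\begin{remark}
Let $\omega$ be any radial weight and $0\le\varphi\in L^\infty(\D)$. Then the Toeplitz operator $T_\varphi$ is invertible on $A^2_\omega$ if and only if its Berezin transform $\langle T_\varphi K_a,K_a\rangle/\|K_a\|^2$ is bounded away from $0$. Necessity is clear. Conversely, suppose that the transform is at least $2c$, and let $G=\{\varphi>c\}$. Since $\varphi\le c+\|\varphi\|_\infty\chi_G$, the set $G$ satisfies (iii). It is therefore dominating, and $T_\varphi\ge c\,T_{\chi_G}$ is invertible.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} E. Abakumov and E. Doubtsov, \emph{Moduli of holomorphic functions and logarithmically convex radial weights}, Bull. Lond. Math. Soc. 47 (2015), 519--532.

\bibitem{Chen} J. Chen, \emph{Reverse Carleson inequalities for weighted Fock spaces with $A_\infty$-type weights}, arXiv:2606.00484.

\bibitem{Duren} P. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

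\bibitem{Garnett} J. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{GW} A. W. Green and N. A. Wagner, \emph{Dominating sets in Bergman spaces on strongly pseudoconvex domains}, arXiv:2107.04400.

\bibitem{HMNT} A. Hartmann, X. Massaneda, A. Nicolau and P. Thomas, \emph{Interpolation in the Nevanlinna and Smirnov classes and harmonic majorants}, J. Funct. Anal. 217 (2004), 1--37.

\bibitem{Kesh} H. Keshavarzi, \emph{Characterization of forward, vanishing, and reverse Bergman Carleson measures using sparse domination}, arXiv:2110.08926.

\bibitem{KR} T. Korhonen and J. R\"atty\"a, \emph{Zero sequences, factorization and sampling measures for weighted Bergman spaces}, Math. Z. 291 (2019), 145--173; arXiv:1709.09956.

\bibitem{L81} D. Luecking, \emph{Inequalities on Bergman spaces}, Illinois J. Math. 25 (1981), 1--11.

\bibitem{L00} D. Luecking, \emph{Sampling measures for Bergman spaces on the unit disk}, Math. Ann. 316 (2000), 659--679.

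\bibitem{OC} J. Ortega-Cerd\`a, \emph{Sampling measures}, Publ. Mat. 42 (1998), 559--566.

\bibitem{Pan} K. Panteris, \emph{Closed range integral operators on Hardy, BMOA and Besov spaces}, arXiv preprint, October 2020.

\bibitem{PR} J. A. Pel\'aez and J. R\"atty\"a, \emph{Embedding theorems for Bergman spaces via harmonic analysis}, Math. Ann. 362 (2015), 205--239.

\bibitem{Seip93} K. Seip, \emph{Beurling type density theorems in the unit disk}, Invent. Math. 113 (1993), 21--39.

\bibitem{Seip13} K. Seip, \emph{Interpolation and sampling in small Bergman spaces}, Collect. Math. 64 (2013), 61--72; arXiv:1106.3847.

\bibitem{Widman} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}

\end{document}
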